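\documentclass[12pt]{amsart}
\usepackage[left=3cm,top=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[lined,boxed]{algorithm2e}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\outdeg}{\operatorname{outdeg}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}

\begin{document}

\title[Chip-firing, fixed points, and reduced divisors]{Chip-firing with large multiplicities, fixed points, and reduced divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C57, 05C85, 14T15, 68Q25}

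\begin{abstract}
We show that on a multigraph with $n$ vertices and $m$ edges, the reduced divisor equivalent to a given divisor can be computed in time polynomial in $n$, $\log m$, and the bit length of the divisor. The algorithm of Baker and Shokrieh is polynomial in $m$. Our proof encodes the reduced divisor and its burning times as the unique fixed point of a nonexpansive map, and then calls a recent polynomial-time solver for such maps. As an application, the chip-firing halting problem for Eulerian multigraphs is in $\mathsf P$. On metric graphs we obtain a strongly polynomial algorithm, and we prove that the worst-case running time of Luo's algorithm is singly exponential.
\end{abstract}

\maketitle

\section{Introduction}

Many questions about chip-firing on a graph come down to a single computation. To add two elements of the sandpile group \cite{Dhar}, to decide whether a game halts \cite{BLS}, or to test whether a divisor has nonnegative rank \cite{BN}, it is enough to find the {\em $q$-reduced divisor} in a given linear equivalence class. Baker and Shokrieh \cite{BS} characterized this divisor as an energy minimizer, and used potential theory to compute it in time polynomial in the number $n$ of vertices and the number $m$ of edges.

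\medskip

A multigraph, however, is determined by its Laplacian matrix, which occupies only $O(n^2\log m)$ bits. Measured against this input, the algorithm of \cite{BS} takes exponential time, already for $n=3$. The other algorithms for general graphs that we know of also have bounds polynomial in $m$ rather than $\log m$ (see \S\ref{Comparison}). Hujter, Kiss, and T\'othm\'er\'esz \cite{HKT} placed the closely related halting problem for Eulerian multigraphs in $\mathsf{NP}\cap\mathsf{coNP}$, and proposed the search for a polynomial algorithm.

\medskip

Our main result (Theorem~\ref{Main}) is that {\em on every multigraph, the $q$-reduced divisor equivalent to $D$ can be found deterministically in time polynomial in $n$, $\log m$, and the bit length of $D$.}

\medskip

The proof rests on a new characterization of reduced divisors. We attach to $D$ a map $\Phi$ on real-valued functions which is nonexpansive in the maximum norm. This map can have exponentially many fixed points, and the one we need is the greatest. We show that after adding a constant $0<\delta<1/n$ to $\Phi$, exactly one fixed point remains. Its integer part is the firing script which reduces $D$, and its fractional part is $\delta$ times the burning time in Dhar's algorithm. Moreover, an approximate fixed point already determines the script; see Theorem~\ref{FixedThm}. To find one, we use as a black box the recent algorithm for nonexpansive maps which comes from work of OpenAI \cite{OpenAI}, as formulated by Fearnley \cite{Fearnley} and by Lu, Xiao, and Fang \cite{LXF}.

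\medskip

The polynomial inherited from that algorithm has large degree, so we claim no speed-up for simple graphs. On the other hand, a tool of this strength is to be expected. We show in \S\ref{Converse} that computing one reduced divisor, on a graph with $4N$ vertices, solves any stopping simple stochastic game with $N$ vertices. No polynomial algorithm for these games was known before 2026.

\medskip

We give two main applications. The bijection of \cite{BS} between the Jacobian and the spanning trees becomes computable in time polynomial in $n$ and $\log m$ (Theorem~\ref{Bijection}). The halting problem for Eulerian multigraphs is in $\mathsf P$, which answers the question from \cite{HKT}; the same holds for all strongly connected digraphs of polynomially bounded period length (Theorem~\ref{Halting}).

\medskip

We also treat metric graphs. There we compute reduced divisors with a number of arithmetic operations polynomial in the number of edges, independently of the lengths and of the coefficients of $D$ (Theorem~\ref{MetricThm}). The paper \cite{BS} closes by asking for a running-time analysis of Luo's reduction algorithm \cite{Luo}. We show that with $O(m)$ chips it takes $2^{\Theta(m)}$ steps in the worst case (Theorem~\ref{LuoThm}). This last result does not use the black box.

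\medskip

After fixing notation in \S\ref{Notation}, we prove the fixed point characterization in \S\ref{FixedSection}. The algorithm and its relation to earlier work occupy \S\ref{AlgSection}, the applications are in \S\ref{Applications}, and metric graphs are the subject of Appendix~\ref{MetricSection}.

\section{Notation and Terminology}\label{Notation}

A {\em graph} $G$ is a finite connected loopless multigraph, with vertex set $V$ of size $n\ge2$ and with $m$ edges. Except in the appendix, it is given by the numbers $w(u,v)$ of edges between $u$ and $v$, written in binary. We fix $q\in V$. Functions are ordered pointwise, and $\chi_A$ is the indicator function of $A$.

\medskip

A {\em divisor} is a function $D:V\to\ZZ$, and $\|D\|=\sum_v|D(v)|$. The Laplacian of $f:V\to\ZZ$ is the divisor
\[
(\Delta f)(v)=\sum_u w(u,v)\,(f(v)-f(u)).
\]
Firing each vertex $v$ exactly $f(v)$ times turns $D$ into the {\em linearly equivalent} divisor $D-\Delta f$. The classes of degree zero form the group $\Jac(G)$. A divisor $D$ is {\em $q$-reduced} if it is nonnegative outside $q$ and every nonempty $A\subseteq V\setminus\{q\}$ has a vertex $v$ with $D(v)<\outdeg_A(v)$, the number of edges from $v$ to $V\setminus A$.

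Every $D$ is equivalent to a unique $q$-reduced divisor $D'$ \cite[\S4.3]{BS}. We write $D'=D-\Delta s$ with $s(q)=0$, and call $s$ the {\em script} of $D$.

\begin{lemma}\label{Script}
The script is the greatest $f:V\to\ZZ$ such that $f(q)=0$ and $D-\Delta f$ is nonnegative outside $q$. It satisfies $\|s\|_\infty\le n(\|D\|+2m)$.
\end{lemma}

\begin{proof}
The first statement is the principle of least action \cite[\S4.3]{BS}. For the second, we have $s(v)=\sum_{p\ne q}j_q(p,v)(D-D')(p)$, where $j_q$ is the inverse of the reduced Laplacian. Its entries are nonnegative and bounded by effective resistances \cite[\S3.2]{BS}, hence by $n-1$. Finally, $0\le D'(p)<\deg(p)$ for $p\ne q$.
\end{proof}

\section{Chip-firing and fixed points}\label{FixedSection}

\subsection{Firing rules}

Only two properties of chip-firing enter the argument, and isolating them will be useful in the applications.

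\begin{definition}
Let $V$ be a set of $n\ge 2$ elements and let $q\in V$. A {\em firing rule} specifies, for each $v\ne q$ and each $f:V\to\ZZ$, whether $v$ is {\em solvent} under $f$, subject to:
\begin{itemize}
\item[(F1)] Adding an integer constant to $f$ does not affect solvency.
\item[(F2)] If $v$ is solvent under $f$, and $g\ge f$ with $g(v)=f(v)$, then $v$ is solvent under $g$.
\end{itemize}
We call $f$ {\em admissible} if $f(q)=0$ and every $v\ne q$ is solvent under $f$.
\end{definition}

By (F2), the maximum of two admissible functions is admissible. In the {\em rule of a divisor} $D$, the vertex $v$ is solvent under $f$ when $(D-\Delta f)(v)\ge0$. By Lemma~\ref{Script}, its greatest admissible function is the script of $D$.

For the rest of this section we fix any firing rule which has a greatest admissible function $s$.

\subsection{Burning times}

Put $X_{-1}=\emptyset$ and $X_0=\{q\}$. For $j\ge1$, obtain $X_j$ from $X_{j-1}$ by adding every $v\notin X_{j-1}$ which is not solvent under $s-\chi_{X_{j-1}}$. For the rule of a divisor, this is Dhar's burning algorithm \cite{Dhar} run on the reduced divisor.

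\begin{lemma}
We have $X_{n-1}=V$.
\end{lemma}

\begin{proof}
Otherwise $X_j=X_{j-1}=X\ne V$ for some $j\ge1$. Under $s+\chi_{V\setminus X}$, the vertices outside $X$ are solvent by (F1), and those of $X\setminus\{q\}$ are solvent by (F2). This contradicts the maximality of $s$.
\end{proof}

The {\em burning time} $\tau(v)\in\{0,\dots,n-1\}$ is the least $j$ with $v\in X_j$. If $\tau(v)=j\ge1$, then
\begin{equation}\label{Burn}
v\text{ is solvent under }s-\chi_{X_{j-2}}\text{ but not under }s-\chi_{X_{j-1}}.
\end{equation}

\subsection{The fixed point characterization}

For $x\in\RR^V$, $t\in\RR$ and $v\ne q$, let $[x,t]_v$ be the integer-valued function which is $0$ at $v$ and $\fl{x(u)-t}$ at each $u\ne v$. Define
\[
\Phi_v(x)=\sup\{t\in\RR \mid v\text{ is solvent under }[x,t]_v\}\in[-\infty,\infty].
\]
For the rule of a divisor this reads
\[
\Phi_v(x)=\max\Big\{t \;\Big|\; D(v)+\sum_u w(u,v)\fl{x(u)-t}\ge0\Big\}.
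\]
By (F2), the set defining $\Phi_v(x)$ is closed downward and grows with $x$. Also $[x+c,t+c]_v=[x,t]_v$. Therefore, for every $c\in\RR$,
\begin{equation}\label{Topical}
x\le y+c\quad\Longrightarrow\quad\Phi_v(x)\le\Phi_v(y)+c .
\end{equation}

\begin{theorem}\label{FixedThm}
The functions $\Phi_v$ are finite, and the following hold.
\begin{itemize}
\item[(a)] For $0<\delta<1/n$, the system
\[
x(q)=0,\qquad x(v)=\Phi_v(x)+\delta\quad(v\ne q)
\]
has exactly one solution, namely $x=s+\delta\tau$.
\item[(b)] If $x(q)=0$ and $0<x(v)-\Phi_v(x)<1/n$ for all $v\ne q$, then $\fl{x}=s$.
\end{itemize}
In particular, a divisor is $q$-reduced if and only if, for its rule, the solution in {\rm (a)} lies in $[0,1)^V$.
\end{theorem}

\begin{proof}
Let $0<\delta<1/n$ and $x=s+\delta\tau$. Fix $v$ with $\tau(v)=j\ge1$, and put $t_0=s(v)+\delta(j-1)$. For $u\ne v$,
\[
s(v)+x(u)-t_0=s(u)+\delta(\tau(u)-j+1),
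\]
and the last term has absolute value less than $1$. Hence $s(v)+[x,t_0]_v=s-\chi_{X_{j-2}}$. For $t>t_0$ we get $s(v)+[x,t]_v\le s-\chi_{X_{j-1}}$, with equality at $v$. By \eqref{Burn}, (F1) and (F2), it follows that $\Phi_v(x)=t_0=x(v)-\delta$. So $s+\delta\tau$ solves the system. Being finite at one point, $\Phi_v$ is finite everywhere by \eqref{Topical}.

Next we prove a maximum principle: if $y(q)=z(q)=0$ and
\[
y(v)-\Phi_v(y)<z(v)-\Phi_v(z)\quad\text{for all }v\ne q,
\]
then $y\le z$. Otherwise $c=\max(y-z)$ is positive and is attained at some $v\ne q$. Then \eqref{Topical} gives $\Phi_v(y)\le\Phi_v(z)+y(v)-z(v)$, a contradiction.

Now let $x$ be as in (b), and choose $0<\alpha<\beta<1/n$ with $\alpha<x(v)-\Phi_v(x)<\beta$ for all $v\ne q$. Comparing $x$ with the solutions for $\delta=\alpha$ and $\delta=\beta$ gives
\[
s+\alpha\tau\le x\le s+\beta\tau .
\]
Since $\beta\tau<1$, this proves (b). If $x$ solves the system in (a), we may let $\alpha$ and $\beta$ tend to $\delta$, which proves uniqueness.
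\end{proof}

\begin{remark}
The shift by $\delta$ is essential. For the rule of a divisor, an integer-valued $f$ satisfies $\Phi_v(f)=f(v)$ exactly when $0\le(D-\Delta f)(v)<\deg(v)$. So every stable configuration in the class of $D$ gives a fixed point of $\Phi$. Maps with property \eqref{Topical}, and small perturbations of them, are familiar from mean-payoff games and tropical convexity; see, e.g., \cite{AGG}.
\end{remark}

\section{Algorithmic consequences}\label{AlgSection}

\subsection{Nonexpansive maps}

A map $T$ is {\em nonexpansive} if $\|T(x)-T(y)\|_\infty\le\|x-y\|_\infty$ for all $x,y$. The next theorem rests on the price search of \cite{OpenAI}. We quote it in the form of \cite[Lemma 4]{LXF}; the version for contractions is \cite[Theorem 4.1]{Fearnley}.

\begin{theorem}[\cite{OpenAI,Fearnley,LXF}]\label{Solver}
Let $T:[-1,1]^d\to[-1,1]^d$ be nonexpansive. Given an oracle evaluating $T$ at dyadic points, one can deterministically find a dyadic point $x$ with $\|T(x)-x\|_\infty\le2^{-b}$ in a number of bit operations polynomial in $d$ and $b$, including the lengths of all queries and answers.
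\end{theorem}

\subsection{Finding the greatest admissible function}

Given a firing rule and an integer $B\ge1$, define the {\em truncated rule} by declaring $v$ solvent under $f$ if either
\begin{itemize}
\item $f(v)-f(q)\le-B-1$, or
\item $f(v)-f(q)\le B$ and $v$ is solvent under $f$ in the original rule.
\end{itemize}
This again satisfies (F1) and (F2). In Algorithm~\ref{Alg}, $\Phi$ refers to the truncated rule, and vectors indexed by $V\setminus\{q\}$ are extended by $x(q)=0$.

\begin{algorithm}
\caption{Finding the greatest admissible function}\label{Alg}
\KwIn{A firing rule and an integer $B\ge1$.}
\KwOut{The greatest of the admissible $f$ with $\|f\|_\infty\le B$, or NONE.}
\BlankLine
{\it (Step 1)} Choose powers of two $R$ and $\delta$ with $B+2\le R<2B+4$ and $\frac1{4n}<\delta\le\frac1{2n}$.

{\it (Step 2)} Let $T(x)=(\Phi_v(x)+\delta)_{v\ne q}$. Apply Theorem~\ref{Solver} to $y\mapsto T(Ry)/R$ to find $x\in[-R,R]^{n-1}$ with $\|T(x)-x\|_\infty\le\delta/2$.

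{\it (Step 3)} If $\fl{x}\ge-B$ everywhere, output $\fl{x}$. Otherwise output NONE.
\end{algorithm}

\begin{proposition}\label{Greatest}
Algorithm~\ref{Alg} is correct. The number of bit operations and of solvency tests, and the lengths of the inputs to those tests, are polynomial in $n$ and $\log B$.
\end{proposition}

\begin{proof}
{\em Correctness.} In the truncated rule, the function equal to $-B-1$ outside $q$ is admissible, and every admissible function is at most $B$. So there is a greatest admissible function $s$. It dominates every $f$ with $\|f\|_\infty\le B$ which is admissible in the original rule. If such an $f$ exists, then $s\ge-B$. Conversely, if $s\ge-B$, then $s$ is itself such a function. It therefore suffices to show that $\fl{x}=s$.

When $x(q)=0$, the function $f=[x,t]_v$ has $f(v)-f(q)=\lceil t\rceil$, so $-B-1\le\Phi_v(x)\le B$. Thus $T$ maps $[-R,R]^{n-1}$ into itself. It is nonexpansive by \eqref{Topical}, so Step 2 is legitimate. The point found there satisfies
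\[
0<\delta/2\le x(v)-\Phi_v(x)\le3\delta/2<1/n ,
\]
and Theorem~\ref{FixedThm}(b) gives $\fl{x}=s$.

\medskip

{\em Efficiency.} Theorem~\ref{Solver} is called with $d=n-1$ and $b=\log_2(2R/\delta)=O(\log nB)$. If the coordinates of a query $x$ lie in $2^{-a}\ZZ$ with $a\ge 0$, then $t\mapsto[x,t]_v$ is constant on each interval $(2^{-a}(i-1),2^{-a}i]$, $i\in\ZZ$. Hence $\Phi_v(x)\in2^{-a}\ZZ$, and bisection finds it exactly with $O(a+\log R)$ solvency tests.
\end{proof}

\begin{theorem}\label{Main}
There is a deterministic algorithm which, given the Laplacian matrix of a graph $G$, a vertex $q$ and a divisor $D$, computes the script of $D$ and the $q$-reduced divisor equivalent to $D$ in
\[
\big(n+\log m+\log(2+\|D\|)\big)^{O(1)}
\]
bit operations.
\end{theorem}

\begin{proof}
Run Algorithm~\ref{Alg} on the rule of $D$ with $B=n(\|D\|+2m)$. A solvency test is the evaluation of one linear inequality. By Lemma~\ref{Script} the output is the script $s$, and we return $D-\Delta s$.
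\end{proof}

\subsection{Comparison with earlier algorithms}\label{Comparison}

\begin{remark}
\begin{enumerate}
\item[(1)] Algorithm 4 of \cite{BS} first rounds the solution of a linear system, and then makes fewer than $3\sum_{v,p}j_q(p,v)\deg(v)$ chip-firing moves. Its dependence on $m$ is not an artifact of the analysis. Join $q$ to $u$ by one edge and $u$ to $v$ by $w$ edges, and let $D=\chi_{\{u\}}-\chi_{\{v\}}$. Rounding leaves $1-w$ chips on $u$ and $w-1$ on $v$. These vertices then borrow alternately, and $u$ gains one chip from each pair of moves. This makes $2(w-1)$ moves on an input of $O(\log w)$ bits.

\item[(2)] The bounds of Tardos, Bj\"orner--Lov\'asz--Shor, and van den Heuvel are subsumed by that of \cite{BS}; see \cite[\S5.4]{BS}. The more recent algorithm of Chang et al.\ \cite{Chang} stabilizes $N$ chips on a general simple graph in $O(rm^2\log(nN))$ iterations, where $r$ is the largest effective resistance to the sink.

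\item[(3)] For {\em fixed} $n$, a bound polynomial in $\log m$ follows by applying Lenstra's algorithm \cite{Lenstra} to the integer program of \cite[\S4.3]{BS}. For arbitrary $n$, such a bound was known for the {\em reachability} problem on Eulerian multigraphs \cite{HKT}, in which the target configuration is part of the input.

\item[(4)] Fixed point methods have been used for the rotor-routing problem ARRIVAL, which Haslebacher \cite{Haslebacher} reduced to an $\ell_1$-contraction. Fan and Kim \cite{FK} have recently given a polynomial algorithm for that problem.
\end{enumerate}
\end{remark}

\subsection{Reduced divisors and stochastic games}\label{Converse}

A {\em simple stochastic game} \cite{Condon} has $N$ vertices, two of which are sinks $t_0,t_1$. Every other vertex $v$ has two successors $a,b$ and an operation $\Psi_v(x)$, which is the maximum, minimum or average of $x(a)$ and $x(b)$. Choosing a successor at each maximum and minimum vertex defines a Markov chain. The game is {\em stopping} if every such chain reaches a sink almost surely. Its value is then the unique solution of $\val(t_i)=i$ and $\val(v)=\Psi_v(\val)$, and each $\val(v)\in[0,1]$ is a rational number with denominator at most $4^N$ \cite{Condon}. The problem is to decide whether $\val(v)>1/2$.

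The construction below ties vertices together by heavy bundles of edges, a device also used in \cite{GSW}.

\begin{proposition}
Let $M=32^N$. To a stopping game with $N$ vertices one can explicitly associate a graph on at most $4N$ vertices, including those of the game, and a divisor $D$, with all numbers of $O(N)$ bits, such that the script $s$ of $D$ satisfies $s(v)>M/2$ if and only if $\val(v)>1/2$.
\end{proposition}

\begin{proof}
Consider the integer solutions of
\begin{equation}\label{Game}
x(t_0)=0,\qquad x(t_1)\le M,\qquad x(v)\le\Psi_v(x)\quad(v\ne t_0,t_1).
\end{equation}
For a solution $x$, put $e=M\val-x$. Choose a best successor for $x$ at maximum vertices and for $\val$ at minimum vertices. The transition matrix $P$ satisfies $e\ge Pe$ off the sinks, and $e\ge0$ on them, so $e\ge0$. Since $0$ is a solution and solutions are closed under maxima, there is a greatest solution $x^*$, with $0\le x^*\le M$.

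By maximality, $x^*(t_1)=M$ and $x^*(v)\ge\Psi_v(x^*)-1/2$. Now choose best successors for $\val$ at maximum vertices and for $x^*$ at minimum vertices. Then $e=M\val-x^*$ vanishes on the sinks and satisfies $e\le Pe+1/2$ elsewhere. From any vertex the chain reaches a sink within $N$ steps with probability at least $2^{-N}$. Hence $0\le e\le N2^N/2<M/(2\cdot4^N)$, and $x^*(v)>M/2$ if and only if $\val(v)>1/2$. It remains to realize $x^*$ as a script.

At a maximum vertex $v$, introduce a variable $v'$ and replace the constraint by
\begin{align*}
(x(a)-x(v))+M(x(v')-x(v))&\ge0,\\
M+1+(x(b)-x(v'))+M(x(v)-x(v'))&\ge0.
\end{align*}
If $x(v')\le x(v)$, the first inequality gives $x(v)\le x(a)$. Otherwise the second gives $x(v)\le x(b)$. Conversely, $x^*$ satisfies both once we set $x^*(v')=x^*(v)$ if $x^*(v)\le x^*(a)$, and $x^*(v')=x^*(v)+1$ if not. Splitting each minimum into two inequalities, we can now write every constraint as
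\[
c+\sum_u c_u(x(u)-x(o))\ge0,\qquad c,c_u\in\ZZ_{\ge0},
\]
for some variable $o\ne t_0$, its {\em owner}.

Take one vertex for each variable, with $q=t_0$, and one for each constraint. A constraint vertex receives $c$ chips and is joined to each $u$ by $c_u$ edges. Let $W$ be the total number of these edges, and give $(M+1)W$ chips to each variable other than $q$. Finally, if $C$ is the total number of chips, join each constraint to its owner by $C+1$ further edges.

Extend $x^*$ by giving each constraint the value of its owner. The result is admissible, because a variable loses at most $(M+1)W$ chips. So $s\ge x^*$. On the other hand, $D$ can be reduced by repeatedly firing subsets of $V\setminus\{q\}$ without creating debt; this process ends by Lemma~\ref{Script}. No such subset separates a constraint from its owner, as that would take $C+1$ chips. Thus $s$ agrees on each constraint and its owner, so it satisfies all the constraints, and hence \eqref{Game}. Therefore $s=x^*$ on the vertices of the game.
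\end{proof}

\section{Some applications}\label{Applications}

\subsection{The matrix-tree bijection}

Order the edges of $G$ so that each {\em bundle} of parallel edges is consecutive. An edge is named by its endpoints and its position in its bundle, so a spanning tree takes $O(n\log m)$ bits. The bijection of \cite[\S6.1]{BS} sends a class in $\Jac(G)$ to its reduced divisor $D'$, and then applies the bijection of Cori and Le Borgne \cite{CL}.

\begin{theorem}\label{Bijection}
This bijection between $\Jac(G)$ and the spanning trees of $G$, and its inverse, can be computed in time polynomial in $n$, $\log m$, and the length of the argument.
\end{theorem}

\begin{proof}
Theorem~\ref{Main} supplies $D'$. The Cori--Le Borgne algorithm \cite[\S5.2]{BS} repeatedly takes the smallest unused edge from a burnt vertex to an unburnt vertex $v$. If the number $r(v)$ of edges already used at $v$ equals $D'(v)$, then $v$ burns and the edge joins the tree. Once a bundle is started, it is continued until it is exhausted or $v$ burns. So a bundle of size $w$ can be treated in one step: if $r(v)+w\le D'(v)$ we add $w$ to $r(v)$, and otherwise $v$ burns through edge number $D'(v)-r(v)+1$.

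For the inverse, if the tree contains edge number $j$ of the current bundle, then $v$ burns and $D'(v)=r(v)+j-1$. If it contains none, we add $w$ to $r(v)$. In both directions there are at most $\binom n2$ steps.
\end{proof}

\subsection{The halting problem}

Consider a strongly connected loopless digraph with $n\ge2$ vertices and $m$ arcs, of which $w(u,v)$ go from $u$ to $v$. Let $d(v)$ be the outdegree, and let $\sigma:V\to\ZZ_{\ge0}$ be a configuration. A vertex with at least $d(v)$ chips may fire, sending one chip along each outgoing arc. The game {\em halts} when no vertex can fire.

The {\em period vector} \cite{BL} is the unique primitive positive integer vector $\pi$ with
\begin{equation}\label{Period}
\sum_u w(u,v)\pi(u)=d(v)\pi(v)\quad\text{for all }v.
\end{equation}
It is found in polynomial time by linear algebra. The {\em period length} is $\rho=\sum_v\pi(v)$. Eulerian digraphs, and in particular undirected graphs, have $\rho=n$.

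\begin{theorem}\label{Halting}
In time polynomial in $\rho$, $\log m$ and $\log(2+\|\sigma\|)$, one can decide whether the game halts and, if it does, compute the final configuration and the number of times each vertex fires. In particular, the halting problem for Eulerian multigraphs is in $\mathsf P$.
\end{theorem}

\begin{proof}
Consider the solutions $z:V\to\ZZ_{\ge0}$ of
\begin{equation}\label{Stable}
\sigma(v)+\sum_u w(u,v)z(u)-d(v)z(v)\le d(v)-1\quad\text{for all }v.
\end{equation}
If $z$ is a solution, then no vertex $v$ fires more than $z(v)$ times, since the first to do so would not have enough chips. The firing counts of a finished game form a solution. So, as is well known, the game halts if and only if a solution exists, and the firing counts are then the least solution $z^*$.

We have $z^*(v)<\pi(v)$ for some $v$, since otherwise $z^*-\pi$ would be a solution. For an arc from $u$ to $v$, \eqref{Stable} gives $z^*(u)+1\le m(z^*(v)+1)$. By strong connectivity, $z^*\le B:=\rho m^{n-1}$.

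We define a firing rule on the set consisting of a new root $q$ and the $\rho$ pairs $(v,i)$ with $0\le i<\pi(v)$. For an integer-valued function $f$ on this set, put
\[
\zeta_f(v,i)=\pi(v)\big(f(q)-f(v,i)\big)+i,\qquad z_f(v)=\min_i\zeta_f(v,i).
\]
Declare $(v,i)$ solvent if $\zeta_f(v,i)\ge0$ and
\[
\sigma(v)+\sum_u w(u,v)z_f(u)-d(v)\zeta_f(v,i)\le d(v)-1 .
\]
Property (F1) is clear. Raising $f$ at another pair can only lower $z_f$. Raising $f(q)$ preserves the first condition and, by \eqref{Period}, leaves the second unchanged. This proves (F2).

If $f$ is admissible, then $z_f$ solves \eqref{Stable}. Conversely, if the game halts, define $f$ by $f(q)=0$ and by letting $\zeta_f(v,i)$ be the least integer $\ge z^*(v)$ congruent to $i$ modulo $\pi(v)$. Then $z_f=z^*$, the function $f$ is admissible, and $-B\le f\le0$. The map $f\mapsto z_f$ reverses order on admissible functions. Hence Algorithm~\ref{Alg} outputs NONE if the game does not halt, and otherwise outputs an $f$ with $z_f=z^*$.
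\end{proof}

Unless $\mathsf P=\mathsf{NP}$, one cannot replace $\rho$ by $n+\log\rho$, because the halting problem for strongly connected multigraphs is $\mathsf{NP}$-complete \cite{FL}.

\subsection{Further consequences}

Combining Theorem~\ref{Main} with the reductions in \cite[\S4.3, \S6.3]{BS}, the following also take polynomial time when multiplicities are written in binary:
\begin{enumerate}
\item[(1)] minimizing the energy $\mathcal E_q$ or the total potential $b_q$ of \cite{BS} over the divisors equivalent to $D$ which are nonnegative outside $q$;
\item[(2)] adding two critical configurations in the sandpile group;
\item[(3)] deciding whether the dollar game of \cite{BN} is winnable, and whether $D$ has rank at least $c$ for a fixed $c$.
\end{enumerate}

\appendix

\section{Metric graphs}\label{MetricSection}

\subsection{Scripts on metric graphs}

Let $D$ be a divisor on a metric graph $\Gamma$. Fix a loopless model whose vertex set $V$ contains $q$ and the support of $D$. Its $m$ edges are now listed individually, with lengths $\ell_e$. If $f$ is continuous and piecewise affine with integer slopes, the coefficient of $D-\Delta f$ at a point $p$ is $D(p)$ plus the sum of the outgoing slopes of $f$ at $p$.

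We use the following facts from \cite[\S A.2]{BS}. There is a unique $q$-reduced divisor $D'=D-\Delta f^*$ equivalent to $D$, where $f^*(q)=0$. It is effective outside $q$, and every closed connected set $X\not\ni q$ has a boundary point $p$ with $D'(p)<\outdeg_X(p)$. The function $f^*$ is the greatest $f$ with $f(q)=0$ for which $D-\Delta f$ is effective outside $q$. Taking $X$ to be a point or a segment shows that $D'(v)<\deg(v)$ for $v\in V\setminus\{q\}$, and that $D'$ has at most one chip inside each edge.

\medskip

Every $x\in\RR^V$ has a unique extension $\hat x$ with integer slopes which, on each edge, is either affine or has a single bend where the slope increases by one. Put $D_x=D-\Delta\hat x$. Then
\begin{equation}\label{Floor}
D_x(v)=D(v)+\sum_{e=vu}\fl{\frac{x(u)-x(v)}{\ell_e}}\qquad(v\in V).
\end{equation}
Call $e=vu$ {\em clear} if $(x(u)-x(v))/\ell_e\in\ZZ$. A clear edge has no chip of $D_x$ in its interior. Any other edge has exactly one, whose distance from $u$ is the remainder of $x(u)-x(v)$ modulo $\ell_e$.

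We call $x$ {\em admissible} if $x(q)=0$ and $D_x(v)\ge0$ for $v\ne q$. A set $A\subseteq V\setminus\{q\}$ is {\em movable} at an admissible $x$ if $x+r\chi_A$ is admissible for all small $r>0$. By \eqref{Floor}, this means that each $v\in A$ has at most $D_x(v)$ clear edges to $V\setminus A$.

\begin{lemma}\label{MetricLemma}
Let $s=f^*|_V$ and $K=3m+\sum_{v\ne q}|D(v)|$.
\begin{itemize}
\item[(a)] The vector $s$ is the greatest admissible vector, and $D'=D_s$.
\item[(b)] An admissible $x$ equals $s$ if and only if no nonempty set is movable at $x$.
\item[(c)] The clear edges of $s$ contain a spanning tree, and all slopes of $f^*$ lie in $[-K,K]$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $D'$ has at most one chip inside each edge, $f^*=\hat s$. If $x$ is admissible, then $D_x$ is effective outside $q$, so $\hat x\le f^*$.

(b) No nonempty set is movable at $s$, by (a). If $x\ne s$, let $A$ be the set where $s-x$ attains its maximum $c>0$. For small $r>0$ we have $x+r\chi_A=\max(x,s-c+r)$, which is admissible by \eqref{Floor}.

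(c) The vertices not joined to $q$ by clear edges form a movable set, which must be empty. Suppose $f^*$ has nonzero slope $k$ on a segment. Choose a value $t$ taken on that segment but not at any vertex or bend, and let $Y$ be the one of $\{f^*>t\}$, $\{f^*<t\}$ which misses $q$. Up to sign, the total of $\Delta f^*=D-D'$ over $Y$ is the sum of the absolute slopes at the points where $f^*=t$. Since $D'$ has at most $3m$ chips outside $q$, we get $|k|\le K$.
\end{proof}

\subsection{A strongly polynomial algorithm}

We need the following theorem of Frank and Tardos \cite{FT}. Given $\ell\in\QQ^m$ and a positive integer $N$, one can find $\bar\ell\in\ZZ^m$ with $\|\bar\ell\|_\infty\le2^{4m^3}N^{m(m+2)}$ such that $b\cdot\ell$ and $b\cdot\bar\ell$ have the same sign for all $b\in\ZZ^m$ with $\|b\|_1<N$. This takes a number of arithmetic operations polynomial in $m$ and $\log N$, on numbers of polynomial length.

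\begin{theorem}\label{MetricThm}
If the edge lengths are rational, the $q$-reduced divisor equivalent to $D$ can be computed with $m^{O(1)}$ operations (field operations, comparisons and integer parts), on numbers whose length is polynomial in that of the input.
\end{theorem}

\begin{proof}
We first make $D$ small, adapting the rounding step of \cite{BS}. By Gaussian elimination, solve $x(q)=0$ and $\sum_{e=vu}(x(v)-x(u))/\ell_e=D(v)$ for $v\ne q$. By \eqref{Floor}, $-\deg(v)<D_x(v)\le0$ for $v\ne q$. Replace $D$ by $D_x$, and subdivide the edges at its interior chips. This at most doubles $m$, so we may assume $K=O(m)$.

Apply the Frank--Tardos theorem with $N=2nK+1$. The new lengths $\bar\ell_e$ are positive integers with $m^{O(1)}$ bits. Let $\bar s$ be the greatest admissible vector for these lengths. By Lemma~\ref{MetricLemma}(c), it is integer-valued and $\|\bar s\|_\infty\le nK\|\bar\ell\|_\infty$. On integer vectors, the conditions $D_x(v)\ge0$ form a firing rule. So Proposition~\ref{Greatest} finds $\bar s$ in $m^{O(1)}$ bit operations.

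Following a spanning tree of clear edges from $q$, write $\bar s(v)=b_v\cdot\bar\ell$ with $b_v\in\ZZ^m$, $b_q=0$ and $\|b_v\|_1\le(n-1)K$. Put $x(v)=b_v\cdot\ell$. For an edge $e=vu$, the integer $j=\fl{(\bar s(u)-\bar s(v))/\bar\ell_e}$ is a slope, so $|j|\le K$. The vectors
\[
b_u-b_v-j\chi_{\{e\}}\quad\text{and}\quad b_u-b_v-(j+1)\chi_{\{e\}}
\]
have $\ell_1$-norm less than $N$, so each has the same sign against $\ell$ as against $\bar\ell$. Hence $(x,\ell)$ and $(\bar s,\bar\ell)$ have the same floors in \eqref{Floor} and the same clear edges. Thus $x$ is admissible and has no nonempty movable set. By Lemma~\ref{MetricLemma}, $D'=D_x$.
\end{proof}

\subsection{The running time of Luo's algorithm}

Suppose $D$ is effective outside $q$. We restate Luo's algorithm (\cite{Luo}, \cite[\S A.3]{BS}) in terms of admissible vectors, starting from $x=0$.

Dhar's fire on $D_x$ starts with $X_0=\{q\}$. The $i$th {\em layer} $X_i\setminus X_{i-1}$ consists of the remaining vertices $v$ with more than $D_x(v)$ clear edges to $X_{i-1}$. The set $U(x)$ of vertices which never burn is movable. It contains every movable set, since no vertex of such a set can be the first of them to burn. The components of the unburnt part of $\Gamma$ correspond to the components of the subgraph induced on $U(x)$, and each of these is movable.

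If $U(x)=\emptyset$, the algorithm stops. Otherwise a {\em step} chooses a component $A$ and pushes one chip outward along each edge leaving $A$, until some chip reaches a vertex. That is, $x$ becomes $x+\epsilon\chi_A$, for the least $\epsilon>0$ at which an edge leaving $A$ is clear. The proofs below are unchanged if several components are moved in one step, each by its own $\epsilon$.

Termination was proved by Luo, and again by Backman \cite{Backman}, who also showed that greedy reduction can run forever. Our upper bound uses a lexicographic argument in the style of Gurvich, Karzanov, and Khachiyan \cite{GKK}.

\begin{theorem}\label{LuoThm}
\begin{itemize}
\item[(a)] If $D$ has $d$ chips outside $q$, then Luo's algorithm stops after at most $d\cdot2^{m+n}$ steps, for arbitrary real edge lengths.
\item[(b)] For each $k\ge1$ there is a metric graph with $12k+1$ edges, of integer lengths at most $2^k$, and an effective divisor of degree $5k+3$, on which every run takes at least $2^k$ steps.
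\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $n_i$ be the number of vertices in layer $i$, and $c_i$ the number of chips on them. Consider a step in which no chip reaches $q$, and let $j\ge1$ be the first layer which receives a chip. After the step, no clear edge joins $X_{j-1}$ to a moved vertex, since such an edge would have delivered a chip. Every unmoved vertex has the same clear edges to $X_{j-1}$ as before, and at least as many chips.

By induction, the layers before $j$ and their chips are unchanged, and layer $j$ is replaced by a subset of itself. So either $n_j$ decreases, or $n_j$ is unchanged and $c_j$ increases. In other words, $(-n_1,c_1,-n_2,c_2,\dots)$ increases lexicographically.

A burnt vertex other than $q$ has fewer chips than edges to earlier layers, so $\sum_{i\ge1}(n_i+c_i)\le m$. The sequence is determined by the binary word $1^{n_1}0^{c_1+1}1^{n_2}0^{c_2+1}\cdots$ formed from the nonempty layers, whose length is less than $m+n$. Hence among any $2^{m+n}$ consecutive steps, one delivers a chip to $q$. This can happen at most $d$ times.

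\medskip

(b) The idea is to iterate the tent map. Put $h_i=2^{k-i}$. The vertices are $p=a_0'$, $q=b_0'$, and $a_i,b_i,a_i',b_i'$ for $1\le i\le k$. There is an edge $pq$ of length $2^k$, and for each $i\ge1$ there are
\begin{itemize}
\item edges $a_ia_{i-1}'$ and $b_ib_{i-1}'$ of length $2h_i$;
\item edges $a_ib_{i-1}'$ and $b_ia_{i-1}'$ of length $h_i$;
\item four edges $a_ia_i'$ and four edges $b_ib_i'$ of length $1$.
\end{itemize}
Every vertex is a branch point. Place three chips on $p$ and, for $i\ge1$, one on $a_i$ and two on each of $a_i'$ and $b_i'$.

For $0\le t\le2^k$, define $\alpha_0(t)=t$, $\beta_0(t)=0$, and
\[
\alpha_i=\min(\alpha_{i-1},\beta_{i-1}+h_i),\qquad \beta_i=\max(\alpha_{i-1}-h_i,\beta_{i-1}).
\]
These functions vanish at $0$ and are piecewise affine with slopes $0$ and $1$. The differences $\gamma_i=\alpha_i-\beta_i$ satisfy $\gamma_i=\min(\gamma_{i-1},2h_i-\gamma_{i-1})$. By induction, $\gamma_i$ zigzags between $0$ and $h_i$ and has $2^i$ affine pieces. Let $x_t$ equal $\alpha_i(t)$ at $a_i,a_i'$ and $\beta_i(t)$ at $b_i,b_i'$. We show that the algorithm follows the path $x_t$.

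If $0\le\alpha-\beta\le2h$, then for real $y$,
\begin{equation}\label{Gates}
\begin{aligned}
1+\fl{\tfrac{\alpha-y}{2h}}+\fl{\tfrac{\beta-y}{h}}\ge0&\iff y\le\min(\alpha,\beta+h),\\
\fl{\tfrac{\alpha-y}{h}}+\fl{\tfrac{\beta-y}{2h}}\ge0&\iff y\le\max(\alpha-h,\beta).
\end{aligned}
\end{equation}
Indeed, the left sides are nonincreasing in $y$ and nonnegative at the stated thresholds. Beyond the threshold, the first floor is at most $0$ and the second at most $-1$, and in the first line at least one of these two bounds is strict.

By \eqref{Gates}, $D_{x_t}$ is nonnegative at $a_i$ and $b_i$. In \eqref{Floor}, the two edges to $a_i$ and $b_i$ together contribute $-2$, $-1$ or $0$ at $a_{i-1}'$, and $0$ or $1$ at $b_{i-1}'$. The edge $pq$ contributes at least $-1$ at $p$. So $x_t$ is admissible, and for $i\ge1$ each of $a_i',b_i'$ holds at most three chips.

Let $t<2^k$, and let $A_t$ be the set of vertices at which $x_t$ has right derivative $1$. It contains $p$, and it is movable because $x_{t+r}$ is admissible. Let $A$ be any movable set at $x_t$, and put $y=x_t+r\chi_A$ for a small $r>0$. Set $t'=t+r$ if $p\in A$, and $t'=t$ otherwise.

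We claim that $y\le x_{t'}$. This holds at $p$ and $q$. Suppose it holds at $a_{i-1}'$ and $b_{i-1}'$. The unit edges contribute at most $0$ to $D_y(a_i)$ and $D_y(b_i)$, and the left sides of \eqref{Gates} are nondecreasing in $\alpha$ and $\beta$. So $y(a_i)\le\alpha_i(t')$ and $y(b_i)\le\beta_i(t')$. Since $a_i'$ has at most three chips and four clear edges to $a_i$, it lies in $A$ only if $a_i$ does. Thus $y(a_i')\le y(a_i)$, and likewise $y(b_i')\le y(b_i)$. This proves the claim.

Hence every nonempty movable set contains $p$ and lies in $A_t$. So $U(x_t)=A_t$, and this set has a single component. A step from $x_t$ therefore leads to $x_t+\epsilon\chi_{A_t}$, where $\epsilon\le2^k-t$ because of the edge $pq$. For $0\le r<\epsilon$ we have $U(x_t+r\chi_{A_t})=A_t$, since $A_t$ is still movable and nothing has changed at or between the burnt vertices.

Let $r\le\epsilon$ be maximal such that the path is affine on $[t,t+r]$. Then $x_{t+r}=x_t+r\chi_{A_t}$. If $r<\epsilon$, we would get $A_{t+r}=U(x_{t+r})=A_t$, contradicting maximality. So the step ends at $x_{t+\epsilon}$ and stays within one affine piece of $\gamma_k$. The algorithm starts at $x_0=0$ and cannot stop before $t=2^k$, so it takes at least $2^k$ steps.
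\end{proof}

\end{document}
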